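\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\title[Ore's theorem for arbitrary subfactor planar algebras]{Ore's theorem for arbitrary subfactor planar algebras and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{intermediate subfactors; subfactor planar algebras; distributive lattice; Euler totient}

\begin{document}

\begin{abstract}
A theorem of S. Palcoux, extending one of O. Ore, says that an irreducible subfactor planar algebra with a distributive biprojection lattice is generated, as a biprojection, by one minimal $2$-box projection. We remove the assumption on the lattice. Every finite lattice has an \emph{Ore width} $\omega$, equal to one for distributive and semidistributive lattices, and $d$ minimal projections generate the identity biprojection whenever $\omega<2^d$. This threshold is optimal for every $d$. It follows from a lower bound for the probability of generation, which is exact when the biprojections are normal. At width one, with $n$ maximal biprojections, the generators have total dimension at least $(\frac{1+\sqrt5}{2})^{n-1}$, and this is sharp. The same bound had been proposed for the Euler totient of a Boolean subfactor; we show that this totient can be negative. We also disprove the subfactor version of K.S. Brown's conjecture. Applications to finite groups and their representations are given.
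\end{abstract}

\maketitle

\section{Introduction}

In 1938, Oystein Ore \cite{or} proved that if an interval of finite groups $[H,G]$ is a distributive lattice, then $G=\langle H,g\rangle$ for some $g$. Sebastien Palcoux carried this result over to subfactors. Let $\cP$ be an irreducible subfactor planar algebra. Say that $\cP$ is \emph{$d$-generated} if $d$ minimal projections of $\cP_{2,+}$, not necessarily distinct, generate the identity biprojection. For $d=1$ it is called \emph{w-cyclic}. The main theorem of \cite{p0} (see also \cite{p1}) states that $\cP$ is w-cyclic if its biprojections are normal and form a distributive lattice. Two improvements are known.

\begin{theorem}[\cite{p2,p3}] \label{known}
The planar algebra $\cP$ is w-cyclic if its biprojection lattice is top Boolean (for instance distributive), or if its Euler totient
$$\varphi(\cP)=\sum_{b}\mu(b,\id)\,[b:e_1]$$
is nonzero. Here $\mu$ is the M\"obius function of the biprojection lattice.
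\end{theorem}

\begin{question}
What does Ore's theorem become for an arbitrary biprojection lattice, and how many generators are there?
\end{question}

\begin{definition} \label{width}
Let $L$ be a finite lattice with $0\neq 1$. For $a\le c$, let $\cM(a,c)$ be the set of coatoms $b$ with $a\le b$ and $c\not\le b$. A chain $0=c_0<\dots<c_r=1$ partitions the coatoms into the sets $\cM_j=\cM(c_{j-1},c_j)$. The \emph{Ore width} $\omega(L)$ is the minimum of $\max_j|\cM_j|$ over all such chains. We write $\omega(\cP)$ for the Ore width of the biprojection lattice.
\end{definition}

Here is the main theorem.

\begin{theorem} \label{main}
An irreducible subfactor planar algebra with $\omega(\cP)<2^d$ is $d$-generated. For every $d\ge1$ there is one with $\omega(\cP)=2^d$ which is not.
\end{theorem}

The case $d=1$ covers the top Boolean lattices. It also covers the meet- or join-semidistributive lattices, and the semimodular or supersolvable lattices without a diamond sublattice (Proposition \ref{classes}). It applies to examples that both criteria of Theorem \ref{known} miss (Example \ref{six}).

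The proof is quantitative. Draw $d$ minimal central projections independently, each with probability equal to its trace, and let $\pi_d(\cP)$ be the probability that they generate $\id$.

\begin{theorem} \label{product}
For every chain of biprojections $e_1=c_0<\dots<c_r=\id$,
$$\pi_d(\cP)\ \ge\ \prod_{j=1}^r\max(0,1-\sigma_j),\qquad \sigma_j=\sum_{b\in\cM_j}\left(\frac{\tr(c_jb)}{\tr(c_j)}\right)^d\le\frac{|\cM_j|}{2^d}.$$
If all the biprojections are normal and the chain is maximal, then
$$\pi_d(\cP)=\prod_{j=1}^r\left(1-\frac{|\cM_j|}{[c_j:c_{j-1}]^d}\right),$$
and $\cP$ is $d$-generated if and only if $|\cM_j|<[c_j:c_{j-1}]^d$ for all $j$.
\end{theorem}

So in the normal setting of \cite{p0}, distributivity is replaced by a necessary and sufficient condition.

Next, let $\psi(\cP)=[\id:e_1]\,\pi_1(\cP)$, the total dimension of the generating minimal central projections. It equals $\varphi(\cP)$ when the biprojections are central \cite[Proposition 6.1]{p3}. Let $\gamma=\frac{1+\sqrt5}{2}$.

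\begin{theorem} \label{golden}
If $\omega(\cP)=1$ and $\cP$ has $n$ maximal biprojections, then $\psi(\cP)\ge\gamma^{n-1}$. If moreover all the indices $[c:a]$ are integers, then $\psi(\cP)\ge2^{n-1}$. For every $n$, both bounds are attained with a Boolean biprojection lattice.
\end{theorem}

For a Boolean lattice, the same bounds were proposed for $\varphi$ in \cite[Remark 6.3]{p3} and, for groups, in \cite[p.~58]{bp}. The group case was confirmed for several families in \cite{lmps}. Another proposed strengthening of Ore's theorem is \cite[Conjecture 6.4]{p3}, a subfactor version of a problem of K.S. Brown. It asserts that the Euler characteristic
$$\chi(\cP)=-\sum_b\mu(b,\id)\,[\id:b]$$
never vanishes. These statements are false.

\begin{theorem} \label{counter}
There is a Boolean interval of finite groups $[H,G]$ such that $\varphi(\cP(R^G\subseteq R^H))<0$. There is an irreducible subfactor planar algebra with $\chi(\cP)=0$.
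\end{theorem}

The second example is not Boolean, and we do not decide whether $\varphi$ can be exactly zero in the Boolean case \cite[Conjecture 6.2]{p3}. Nor do we know whether every $\cP$ without a diamond of biprojections is w-cyclic (Question \ref{qdiamond}).

Our induction along a chain goes back to \cite{p2}; the new ingredient is a trace estimate at each step. The models in group theory are the product formula of Gasch\"utz \cite{ga} and the counting argument of B.H. Neumann \cite{ne} for coverings by cosets. The last section returns to finite groups. For example, $G$ has a faithful complex representation with at most $d$ irreducible components if it has a subgroup chain from $1$ to $G$ along which fewer than $2^d$ new subgroups of prime order appear at each step.

\tableofcontents

\section{The Ore width of a lattice}

Lattices are finite, and $a\lessdot c$ means that $c$ covers $a$. A \emph{diamond} is a sublattice made of three incomparable elements with the same pairwise meets and the same pairwise joins, together with this meet and this join.

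\begin{definition}
A lattice is
\begin{itemize}
\item \emph{top Boolean} if $[t,1]$ is Boolean, where $t$ is the meet of the coatoms;
\item \emph{meet-semidistributive} if $x\wedge y=x\wedge z$ implies $x\wedge(y\vee z)=x\wedge y$, and \emph{join-semidistributive} if the dual holds;
\item \emph{upper semimodular} if $x\wedge y\lessdot y$ implies $x\lessdot x\vee y$, and \emph{lower semimodular} if the dual holds.
\end{itemize}
An element $c$ is \emph{left modular} if $(x\vee c)\wedge y=x\vee(c\wedge y)$ whenever $x\le y$.
\end{definition}

\begin{proposition} \label{classes}
We have $\omega(L)=1$ in each of the following cases:
\begin{itemize}
\item[(1)] $L$ is top Boolean;
\item[(2)] $L$ is meet- or join-semidistributive;
\item[(3)] $L$ has no diamond and is upper or lower semimodular;
\item[(4)] $L$ has no diamond and has a maximal chain of left modular elements (as a supersolvable lattice does);
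\item[(5)] $L=[H,G]$ has no diamond and $G$ is a finite solvable group.
\end{itemize}
\end{proposition}
\begin{proof}
Each of the following two conditions implies $\omega(L)=1$.
\begin{itemize}
\item[(a)] None of the coatoms $b_1,\dots,b_n$ dominates the meet of the others. Indeed, the coatoms above $b_1\wedge\dots\wedge b_i$ are then exactly $b_1,\dots,b_i$, and these meets, with $0$ and $1$, give the chain.
\item[(b)] For every $a\lessdot c$, the set $D=\{x : x\wedge c=a\}$ has a greatest element. Indeed, $\cM(a,c)$ is the set of coatoms in $D$, so any maximal chain works.
\end{itemize}

(1) and (2). A top Boolean lattice satisfies (a). So does a join-semidistributive one, because $b_i\vee b_j=1$ for all $j\ne i$ gives $b_i\vee\bigwedge_{j\neq i}b_j=1$. A meet-semidistributive lattice satisfies (b), as $D$ is closed under joins.

(3). Let $L$ be upper semimodular and suppose that (b) fails. Take $x\in D$ maximal among the elements lying under two distinct maximal elements $x_1,x_2$ of $D$, and choose $x\lessdot y_i\le x_i$. By the choice of $x$, the only maximal element of $D$ above $y_i$ is $x_i$. Hence $y_1\neq y_2$, and $y=y_1\vee y_2$ is not in $D$, so $y\ge c$. By semimodularity, $y$ covers $y_1$ and $y_2$, and $x\vee c$ covers $x$. Then $y_1,y_2,x\vee c$ span a diamond. If $L$ is lower semimodular, apply the dual statement to $b_i\lessdot1$. The set $\{x:x\not\le b_i\}$ has a least element, which lies under all the other coatoms, so (a) holds.

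(4). Let $a\lessdot c$ be a step of the given chain, and suppose that $b\ne b'$ belong to $\cM(a,c)$. Put $x=b\wedge b'$ and $z=x\vee c$. Then $z\wedge b=x\vee(c\wedge b)=x$, and likewise $z\wedge b'=x$. So $b,b',z$ span a diamond.

(5). Multiply a chief series of $G$ by $H$ and delete repetitions. Let $V<W$ be consecutive terms of the series, and let $B\neq B'$ be maximal subgroups containing $HV$ but not $W$. As $W/V$ is abelian, $B\cap W$ is normal in $BW=G$, so it equals $V$. With $X=B\cap B'$ we get $XW\cap B=X(W\cap B)=X$, and the same for $B'$. So $B,B',XW$ span a diamond.
\end{proof}

\begin{example} \label{elementary}
The subgroup lattice of $(\mathbb{Z}/2)^{d+1}$ has Ore width $2^d$. Indeed, at least $2^d$ hyperplanes fail to contain a given nonzero subgroup, and exactly $2^d$ fail to contain a given element of order two.
\end{example}

We will also use the crosscut theorem \cite[Corollary 3.9.4]{sta}, and its dual, in the following form. For any function $f$ from $L$ to a vector space,
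\begin{equation} \label{crosscut}
\sum_{x\in L}\mu(x,1)f(x)=\sum_{I}(-1)^{|I|}f\Big(\bigwedge I\Big),
\end{equation}
where $I$ runs over the sets of coatoms.

\section{Subfactors and planar algebras}

\subsection{Basic ingredients of the $2$-box space}
We refer to \cite{js} and \cite[Section 3]{p0} for background. By \cite{po95} we may write $\cP=\cP(N\subseteq M)$, for an irreducible ${\rm II}_1$ subfactor of index $\delta^2$, with $1<\delta<\infty$. Then $\cP_{2,+}=N'\cap M_1$ is the algebra of $N$-$N$-bimodule endomorphisms of $L^2(M)$. Its trace is normalized by $\tr(\id)=1$, and the range of a projection $p$ has left and right $N$-dimension $\delta^2\tr(p)$.

The biprojections are the Jones projections of the intermediate subfactors \cite{bi}, and they form a finite lattice $[e_1,\id]$ \cite{wa}. Biprojections $a,b,c$ correspond to factors $A,B,C$. For $a\le c$ we put $[c:a]=[C:A]=\tr(c)/\tr(a)$. The meet of two biprojections is their meet as projections. A \emph{maximal} biprojection is a coatom. The smallest biprojection dominating given projections $u_i$ is denoted by $\langle u_1,\dots,u_d\rangle$. A biprojection $b$ is \emph{normal} if $b$ and its Fourier transform $\mathcal{F}(b)$ are central.

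Let $\cA_c=C'\cap\langle M,c\rangle$ be the algebra of $C$-$C$-bimodule endomorphisms of $L^2(M)$. It is the $2$-box space of $C\subseteq M$, and its biprojections are the $b\ge c$. If $a\le c$, then $\cA_c$ is a unital subalgebra of $\cA_a$, with the same trace. We have $\cA_{e_1}=\cP_{2,+}$ and $\cA_{\id}=\mathbb{C}$.

The following standard facts will be used.
\begin{itemize}
\item[(F1)] For an inclusion of ${\rm II}_1$ factors $P\subseteq Q$ and $x\in Q$ positive, $E_P(x)\ge[Q:P]^{-1}x$ \cite{pp}.
\item[(F2)] The indices in $(1,4)$ are $2$, $\gamma^2$, $3$, $4\cos^2(\pi/7),\dots$ \cite{jo}. If $[Q:P]=2$, then $Q=P\rtimes\mathbb{Z}/2$, and $P$ is the fixed algebra of an involutive automorphism of $Q$ \cite{go}. If $[Q:P]=3$ and $X=L^2(Q)\ominus L^2(P)$ is irreducible, then the principal graph is $A_5$, and $X$ generates the fusion rules of the representations of $S_3$ \cite{ghj}.
\item[(F3)] An irreducible $N$-$N$-bimodule occurs in $L^2(M)$ with multiplicity at most its dimension, by Frobenius reciprocity. A sub-bimodule of dimension one is the closure of $Nu$, for a unitary $u\in M$ normalizing $N$ \cite{pp}.
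\item[(F4)] Take a set of irreducible $N$-$N$-bimodules that contains $L^2(N)$ and is closed under conjugation and under constituents of tensor products. Their copies in $L^2(M)$ span $L^2(K)$ for an intermediate subfactor $K$, because the multiplication of $M$ is a bimodule map.
\end{itemize}

\subsection{The overlap of two biprojections}
For biprojections $b,c$, put
$$\theta(c,b)=\tr(cb)/\tr(c),$$
and let $e_{CB}\in\cP_{2,+}$ be the projection onto the closed span of $CB$. Part (1) below is a form of a theorem of Landau (see \cite[Section 2]{bdlr}). Part (2) is close in spirit to the bound of \cite{bdlr} on the angle between minimal intermediate subfactors.

\begin{lemma} \label{overlap}
Let $b,c$ be biprojections and $\theta=\theta(c,b)$.
\begin{itemize}
\item[(1)] For $x\in\cA_c^{\otimes d}$, we have $\tr(x\,b^{\otimes d})=\theta^d\tr(x\,e_{CB}^{\otimes d})$. In particular, $\tr(x\,b^{\otimes d})\le\theta^d\tr(x)$ if $x$ is positive.
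\item[(2)] If $c\not\le b$, then $\theta\le1/2$.
\end{itemize}
\end{lemma}
\begin{proof}
(1). Let $E$ be the trace preserving conditional expectation of $M_1$ onto $C'\cap M_1$. Then $E(b)$ is in the weakly closed convex hull of the projections $ubu^*$, for $u\in C$ unitary. Each of them commutes with the right action of $B$ and is dominated by $e_{CB}$. So $E(b)$ is a $C$-$B$-bimodule map supported on $e_{CB}$. It sends the vector $1\in L^2(M)$ to an $N$-central vector, which by irreducibility is a multiple $\lambda1$. Since $1$ generates the range of $e_{CB}$ as a $C$-$B$-bimodule, $E(b)=\lambda e_{CB}$. Thus $\tr(xb)=\lambda\tr(xe_{CB})$ for $x\in\cA_c$. Taking $x=c\le e_{CB}$ gives $\lambda=\theta$. The case $d>1$ follows by multilinearity.

(2). The operator $s=e_{CB}-b$ is a nonzero projection in $N'\cap\langle M,b\rangle$. By irreducibility, $E_M(s)=\tr(s)1$. The inclusion $M\subseteq\langle M,b\rangle$ has index $\tr(b)^{-1}$, so (F1) gives $\tr(s)\ge\tr(b)$. By (1) with $x=\id$, we get $\tr(b)=\theta\tr(e_{CB})\ge2\theta\tr(b)$.
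\end{proof}

\section{Ore's theorem for arbitrary subfactor planar algebras}

Fix $d\ge1$.

\begin{definition}
For a biprojection $c$, let $g_c$ be the sum of the minimal central projections $z$ of $\cA_c^{\otimes d}$ such that $z\not\le b^{\otimes d}$ for every maximal biprojection $b\ge c$.
\end{definition}

Thus $g_{\id}=1$. A minimal central projection of $\cP_{2,+}^{\otimes d}$ has the form $p_1\otimes\dots\otimes p_d$, and it lies under $b^{\otimes d}$ if and only if every $p_i$ lies under $b$. Therefore
$$\tr(g_{e_1})=\sum_{\langle p_1,\dots,p_d\rangle=\id}\tr(p_1)\cdots\tr(p_d)=\pi_d(\cP).$$
The next lemma is due to Palcoux \cite{p0}.

\begin{lemma} \label{central}
The planar algebra $\cP$ is $d$-generated if and only if $\pi_d(\cP)>0$.
\end{lemma}
\begin{proof}
If minimal projections generate $\id$, so do their central supports. Conversely, let $p$ be a minimal central projection and write $p\cP_{2,+}=\mathrm{End}(V)$. The ranges of the projections $pb$, for the biprojections $b\not\ge p$, are finitely many proper subspaces of $V$. Take a line contained in none of them. The corresponding minimal projection $u\le p$ lies under the same biprojections as $p$.
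\end{proof}

\begin{lemma} \label{step}
If $a\le c$, then
$$\tr(g_a)\ge\Big(1-\sum_{b\in\cM(a,c)}\theta(c,b)^d\Big)\tr(g_c).$$
\end{lemma}
\begin{proof}
Let $z$ be a minimal central projection of $\cA_a^{\otimes d}$ with $zg_c\ne0$. We claim that $z\not\le b^{\otimes d}$ for every maximal $b\ge c$. Choose a minimal central projection $y\le g_c$ of $\cA_c^{\otimes d}$ with $zy\neq0$. The map $x\mapsto zx$ is a nonzero homomorphism on the simple algebra $y\cA_c^{\otimes d}$, so it is injective. The element $y(1-b^{\otimes d})$ belongs to this algebra and is nonzero by the definition of $g_c$. Hence $z(1-b^{\otimes d})\neq0$, as claimed.

So every such $z$ lies under $g_a$, or under $b^{\otimes d}$ for some $b\in\cM(a,c)$. Summing $\tr(g_cz)$ over $z$, we obtain
$$\tr(g_c)\le\tr(g_a)+\sum_{b\in\cM(a,c)}\tr(g_c\,b^{\otimes d}).$$
Lemma \ref{overlap}(1) concludes the proof.
\end{proof}

\begin{lemma} \label{normalstep}
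Assume that all the biprojections are normal. If $a\lessdot c$ and $q=[c:a]$, then $\tr(g_a)=(1-|\cM(a,c)|\,q^{-d})\tr(g_c)$.
\end{lemma}
\begin{proof}
For a biprojection $x$ we have $\mathcal{F}(x)=\delta\tr(x)\hat x$. Here $x\mapsto\hat x$ is the order reversing bijection onto the biprojections of $\cP_{2,-}$, and $\tr(\hat x)=\delta^{-2}/\tr(x)$. By normality, $xc=x\wedge c$ and $\hat x\hat c=\widehat{x\vee c}$. As $\mathcal{F}$ preserves the inner product, it follows that
\begin{equation} \label{modular}
\tr(x\wedge c)\tr(x\vee c)=\tr(x)\tr(c).
\end{equation}
Let $b\in\cM(a,c)$. Then $b\wedge c=a$ and $b\vee c=\id$, so $\theta(c,b)=\tr(b)=1/q$. Lemma \ref{overlap}(1) gives first $e_{CB}=\id$, and then $\tr(g_cb^{\otimes d})=q^{-d}\tr(g_c)$.

Let $b\ne b'$ be in $\cM(a,c)$ and put $x=bb'$. By \eqref{modular}, $\tr(x\vee c)=q\tr(x)<1$. So $x$ lies under a maximal biprojection dominating $c$. By centrality, $g_c$ is the product of the $1-m^{\otimes d}$ over the maximal $m\ge c$, and similarly for $g_a$. Thus $g_cx^{\otimes d}=0$, and
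\[ g_a=g_c\prod_{b\in\cM(a,c)}(1-b^{\otimes d})=g_c-\sum_{b\in\cM(a,c)}g_cb^{\otimes d}. \]
Now take the trace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Start from $g_{\id}=1$ and go down the chain, using Lemma \ref{step} for the inequality and Lemma \ref{normalstep} for the equality. The bound on $\sigma_j$ is Lemma \ref{overlap}(2). In the normal case, the partial products are the numbers $\tr(g_{c_j})\ge0$. So the whole product is nonzero if and only if each factor is positive, and Lemma \ref{central} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\omega(\cP)<2^d$, there is a chain with $\sigma_j<1$ for all $j$. Then $\pi_d(\cP)>0$, so $\cP$ is $d$-generated.

For optimality, take $R\subseteq R\rtimes G$, with $R$ the hyperfinite ${\rm II}_1$ factor and $G=(\mathbb{Z}/2)^{d+1}$ acting outerly. Its minimal projections are the elements of $G$ and its biprojections are the subgroups. It has Ore width $2^d$ by Example \ref{elementary}, and it is not $d$-generated.
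\end{proof}

\begin{example} \label{six}
Let $G=S_3\wr S_2$ and $H=S_2\times S_2$. The subgroups between $H$ and $S_3\times S_3$ are the four product subgroups. Any other subgroup in $[H,G]$ meets $S_3\times S_3$ in $H$ or in $S_3\times S_3$, so it is $N_G(H)=S_2\wr S_2$ or $G$. Hence $[H,G]$ has six elements. Its atoms are $S_3\times S_2$, $S_2\times S_3$ and $S_2\wr S_2$, and they generate $G$.

The biprojection lattice of $\cP=\cP(R^G\subseteq R^H)$ is the reverse of $[H,G]$. It is not top Boolean, and
$$\varphi(\cP)=18-6-6-9+2+1=0.$$
So Theorem \ref{known} does not apply. But the chain $H<S_3\times S_2<S_3\times S_3<G$ shows that $\omega(\cP)=1$, so $\cP$ is w-cyclic.
\end{example}

The Klein four-group shows that a class of lattices which forces w-cyclicity, and is closed under sublattices, must exclude the diamond. By Proposition \ref{classes}, nothing else has to be excluded among semimodular or supersolvable lattices. For the full subgroup lattice of a finite group, see \cite{al}.

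\begin{question} \label{qdiamond}
Is $\cP$ w-cyclic whenever its biprojection lattice has no diamond?
\end{question}

\section{Counting the generators at width one}

\begin{lemma} \label{two}
If $\omega(\cP)=1$, then at most one maximal biprojection $b$ has $[\id:b]=2$.
\end{lemma}
\begin{proof}
Suppose there are two. By (F2), they are the fixed algebras of two distinct involutive automorphisms of $M$ fixing $N$. By irreducibility and finite index, these generate a finite dihedral group acting outerly. This group contains a Klein four-group, or a dihedral group of order $2p$ with $p$ an odd prime. In both cases it has three involutions, any two of which generate the same subgroup. Their fixed algebras give maximal biprojections $b_1,b_2,b_3$ with equal pairwise meets.

For a chain of width one, we may assume that $b_i\in\cM_{j_i}$ with $j_1<j_2<j_3$. Then $b_1\ge b_2\wedge b_3\ge c_{j_1}$, a contradiction.
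\end{proof}

\begin{lemma} \label{small}
Suppose that $\cM(a,c)=\{b\}$, that $a=b\wedge c$ and that $[\id:b]\neq2$. Put $q=[c:a]$. Then $q(1-\theta(c,b))\ge\gamma$. If $q$ is an integer, then $q(1-\theta(c,b))\ge2$.
\end{lemma}
\begin{proof}
Replacing $N$ by $A$, we may assume that $a=e_1$. If $q\ge2\gamma$, both bounds follow from Lemma \ref{overlap}(2). So assume that $q<2\gamma$. Since $2\gamma<4\cos^2(\pi/7)$, we have $q\in\{2,\gamma^2,3\}$.

\emph{Step 1: there is no unitary $u\in M\setminus B$ which normalizes $N$ and $C$ and satisfies $u^2\in N$.} For such a $u$, the intermediate subfactor $uBu^*$ is maximal and does not contain $C$, so it is $B$. Then $u^*E_B(u)\in B'\cap M=\mathbb{C}$, and $u\notin B$ forces $E_B(u)=0$. So $B+Bu$ is a factor containing $B$ with index $2$. It equals $M$ by maximality, contrary to the assumption.

In particular $q\neq2$, by (F2).

\emph{Step 2: $bc=e_1$.} Otherwise, $b$ is nonzero on an irreducible bimodule $X\subseteq L^2(C)\ominus L^2(N)$. Then $X'=bX\subseteq L^2(B)$ is a copy of $X$, and $X'\ne X$ because $B\cap C=N$. By (F3), $\dim X\ge2$. Hence $q=3$ and $L^2(C)=L^2(N)\oplus X$. By (F2), $X$ generates three irreducible bimodules $L^2(N),X,Y$, of dimensions $1,2,1$, with $Y\otimes_NY\simeq L^2(N)$.

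Let $K$ be the intermediate subfactor that they define by (F4). By (F3), $[K:N]\le1+2\cdot2+1=6$. As $K$ strictly contains $C$, we get $[K:C]=2$ and $[K:N]=6$. So $Y$ occurs in $L^2(K)$. It is spanned by $Nu$, for a unitary $u\in K$ normalizing $N$, and $u^2\in N$.

Write $C=K^s$ with $s$ an involutive automorphism of $K$. Since $s$ fixes $N$, the element $u^*s(u)$ commutes with $N$, so it is a scalar. Hence conjugation by $u$ commutes with $s$, and $u$ normalizes $C$.

If $u$ were in $B$, then $L^2(B\cap K)$ would contain $L^2(N)\oplus X'\oplus Y$, of dimension $4$. This gives $[K:B\cap K]\le3/2$, so $C\subseteq K\subseteq B$, which is false. Thus $u\notin B$, contradicting Step 1.

By Step 2, $\theta(c,b)=1/q$. So $q(1-\theta(c,b))=q-1$, which is $\gamma$ or $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{golden}]
Take a chain with $|\cM_j|\le1$ for all $j$. By Theorem \ref{product} with $d=1$,
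$$\psi(\cP)\ge\prod_j[c_j:c_{j-1}]\,(1-\sigma_j).$$
If $\cM_j$ is empty, the $j$-th factor is at least $1$. For the other $n$ values of $j$, write $\cM_j=\{b\}$ and $a=b\wedge c_j$. Then $c_{j-1}\le a<c_j$ and $\cM(a,c_j)=\{b\}$, so the factor is at least $[c_j:a](1-\theta(c_j,b))$. This is always at least $1$, by Lemma \ref{overlap}(2). By Lemmas \ref{two} and \ref{small}, with at most one exception it is at least $\gamma$, and at least $2$ in the integral case. This proves both bounds.

For sharpness we use the examples of \cite{p3,bp}. Take the tensor product of a subfactor of index $2$ and $n-1$ subfactors with principal graph $A_4$, of index $\gamma^2$. Each of them has a two-dimensional $2$-box space, spanned by $e_1$ and $f=\id-e_1$. The coproduct $f*f$ has range projection $e_1$ in the first one and $\id$ in the others.

The minimal projections of the tensor product are the $p_S$, for $S\subseteq\{1,\dots,n\}$, with $f$ in the positions of $S$ and $e_1$ elsewhere. The range of $p_S*p_S$ contains $p_T$ for all $T\subseteq S\setminus\{1\}$. Taking one more coproduct with $p_S$ gives $\langle p_S\rangle=\sum_{T\subseteq S}p_T$. So the lattice is Boolean of rank $n$, and the only generator is $p_{\{1,\dots,n\}}$, of dimension $\gamma^{n-1}$. Replacing $A_4$ by $A_5$ gives $2^{n-1}$.
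\end{proof}

\section{The Euler totient and the Euler characteristic}

\subsection{The totient before taking the trace}
Let
$$\Phi=\sum_b\mu(b,\id)\,b\in\cP_{2,+},$$
so that $\varphi(\cP)=\delta^2\tr(\Phi)$. The nonvanishing conjectured for $\varphi$ in the Boolean case does hold for $\Phi$. Part (1) below is the argument of \cite{p3}, without the trace.

\begin{proposition} \label{operator}
\leavevmode
\begin{itemize}
\item[(1)] If $\Phi\neq0$, then $\cP$ is w-cyclic.
\item[(2)] If $\omega(\cP)=1$, then $\Phi\neq0$.
\end{itemize}
\end{proposition}
\begin{proof}
For a biprojection $c$, let $\Phi_c=\sum_I(-1)^{|I|}\bigwedge I$, where $I$ runs over the sets of maximal biprojections dominating $c$. It is a self-adjoint element of $\cA_c$. We have $\Phi_{\id}=\id$, and $\Phi_{e_1}=\Phi$ by \eqref{crosscut}.

(1). If $\cP$ is not w-cyclic, each minimal central projection $p$ lies under some maximal $b$. Then $p\bigwedge I=p\bigwedge(I\cup\{b\})$ for every $I$, so the terms of $p\Phi$ cancel in pairs.

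(2). Let $a<c$ be a step of a chain of width one, with $\Phi_a=0$. It is enough to show that $\Phi_c=0$. If $\cM(a,c)$ is empty, then $\Phi_c=\Phi_a$. If $\cM(a,c)=\{b\}$, then $\Phi_c=\Phi_c-\Phi_a$ is a combination of projections under $b$. So its range projection $y\in\cA_c$ satisfies $\tr(y)=\tr(yb)\le\tr(y)/2$ by Lemma \ref{overlap}, and $y=0$.
\end{proof}

\subsection{A negative totient}
The totient of $\cP(R^G\subseteq R^H)$ is the \emph{dual Euler totient} of \cite{bp},
$$\hat\varphi(H,G)=\sum_{K\in[H,G]}\mu(H,K)\,|G:K|.$$
We use the diagonal construction of Kurzweil \cite{ku}. Let $T$ be the alternating group of order $60$, and let $W=S_3^n$ act coordinatewise on $\Omega=\{1,2,3\}^n$. Let $\Delta\subseteq T^\Omega$ be the subgroup of constant functions, and put
$$H=\Delta\times W,\qquad G=T^\Omega\rtimes W.$$

\begin{theorem} \label{negative}
The interval $[H,G]$ is Boolean of rank $n$. For $n=3601$, we have $\hat\varphi(H,G)<0$.
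\end{theorem}
\begin{proof}
A subgroup in $[H,G]$ is $Y\rtimes W$, with $Y$ a $W$-invariant subgroup between $\Delta$ and $T^\Omega$. By Scott's lemma \cite{sc}, a subdirect product of nonabelian simple groups is a direct product of full diagonal subgroups on disjoint sets of coordinates. Since $Y\supseteq\Delta$, it is the group of functions constant on the classes of a $W$-invariant equivalence relation $\sim$ on $\Omega$.

Suppose that $x\sim x'$ and $x_i\neq x_i'$. Apply the transposition of the $i$-th coordinate that fixes $x_i$. We get $x\sim x''$, where $x''$ differs from $x'$ exactly at $i$, and so $x'\sim x''$. As $W$ is transitive on the pairs differing exactly at $i$, all such pairs are equivalent. It follows that $Y$ is the group of functions depending only on the coordinates in some $I\subseteq\{1,\dots,n\}$. Thus $[H,G]$ is Boolean, and
$$\frac{\hat\varphi(H,G)}{|G:H|}=\sum_{k=0}^n(-1)^ka_k,\qquad a_k=\binom nk60^{1-3^k}.$$
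Let $n=3601$. For $k\ge1$ we have $a_{k+1}/a_k\le n\cdot60^{-6}<1$. Also $\binom n2<60^4$. So the sum is at most
\[ 1-a_1+a_2<1-\frac{3601}{3600}+60^{-4}<0. \qedhere \]
\end{proof}

\begin{remark}
If the bounded coset poset of a Boolean interval is Cohen-Macaulay, then $\hat\varphi(H,G)$ is a Betti number \cite[Section 1]{bp}. So the poset of Theorem \ref{negative} is not Cohen-Macaulay. This answers \cite[Question 1.8]{bp} in the negative.
\end{remark}

\subsection{A vanishing Euler characteristic}
For every real $t\ge4$, there is an irreducible subfactor $Q_0\subseteq Q$ of index $t$ such that $X=L^2(Q)\ominus L^2(Q_0)$ is irreducible \cite{po93}. Let $G=\mathbb{Z}/30$ act freely on a set $\Omega$ with $r=10^{15}$ orbits. Let it act on $Q^{\otimes\Omega}\otimes R$ by permuting the copies of $Q$, and outerly on $R$. Put
$$N=Q_0^{\otimes\Omega}\otimes R\ \subseteq\ M=(Q^{\otimes\Omega}\otimes R)\rtimes G.$$

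\begin{lemma} \label{wreath}
This subfactor is irreducible. Its intermediate subfactors are the
$$(Q^{\otimes U}\otimes Q_0^{\otimes(\Omega\setminus U)}\otimes R)\rtimes\Gamma,$$
of index $|\Gamma|\,t^{|U|}$ over $N$, where $\Gamma$ is a subgroup of $G$ and $U\subseteq\Omega$ is $\Gamma$-invariant.
\end{lemma}
\begin{proof}
For $S\subseteq\Omega$, let $X_S=X^{\otimes S}\otimes L^2(Q_0)^{\otimes(\Omega\setminus S)}\otimes L^2(R)$. Then $L^2(M)$ is the direct sum of the irreducible bimodules $X_Su_g$, where the $u_g$ are the canonical unitaries. They are pairwise nonisomorphic: the restriction to $R$ determines $g$ by outerness, and the $X_S$ are pairwise nonisomorphic. So the subfactor is irreducible, and for an intermediate $K$, the space $L^2(K)$ is a sum of some of the $X_Su_g$.

Let $X^0=X\cap Q$. The closed span of $X^0X^0$ is a sub-bimodule of $L^2(Q)$. It is not contained in $X$, as $xx^*$ has positive trace for $x\ne0$. It is not contained in $L^2(Q_0)$ either, since otherwise $Q=Q_0\oplus X^0$ would be a $\mathbb{Z}/2$-grading and $t$ would be $2$. So it is $L^2(Q)$.

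Suppose that $X_Su_g\subseteq L^2(K)$. Then $K$ contains $(xu_g)(yu_g)^*=xy^*$ for elementary tensors $x,y\in(X^0)^{\otimes S}$, so $K\supseteq Q^{\otimes S}$. Next, for $x\neq0$, the element $x^*xu_g\in K$ is not orthogonal to $X_\emptyset u_g$, so $u_g\in K$. Hence $K$ has the stated form, with $\Gamma=\{g:u_g\in K\}$ and $U$ the union of the sets $S$ that occur.
\end{proof}

\begin{theorem} \label{brown}
For some $t>1000$, the dual planar algebra $\hat\cP$ of $\cP(N\subseteq M)$ satisfies $\chi(\hat\cP)=0$.
\end{theorem}
\begin{proof}
Duality reverses the lattice, so $-\chi(\hat\cP)=\sum_b\mu(e_1,b)[b:e_1]$, where the sum is over the biprojections of $\cP(N\subseteq M)$. By Lemma \ref{wreath}, the atoms are given by the points of $\Omega$ and the three subgroups of prime order. Let $\Gamma_k$ be the subgroup of order $k$, and let $\mu(k)$ be the arithmetic M\"obius function. The dual of \eqref{crosscut} gives
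$$-\chi(\hat\cP)=\sum_{k\mid30}\mu(k)\,k\sum_{S\subseteq\Omega}(-1)^{|S|}t^{|\Gamma_kS|}=\sum_{k\mid30}\mu(k)\,k\,(1-t^k)^{30r/k},$$
because the inner sum factors over the orbits of $\Gamma_k$. As $r$ is even, this equals $t^{30r}F(t)$, where
$$F(t)=\sum_{k\mid30}\mu(k)\,k\,f_k,\qquad f_k=(1-t^{-k})^{30r/k}.$$
As $t\to\infty$, $F(t)$ tends to $(1-2)(1-3)(1-5)=-8$.

Now let $t=1000$, so that $r=t^5$. The $f_k$ lie in $(0,1)$ and increase with $k$. Moreover $f_6\ge1-5r/t^6=0.995$ and $f_5\le e^{-6}<0.003$. Therefore
$$F(1000)\ge(6+10+15)f_6-(2+3+5)f_5-30>0.$$
By continuity, $F$ vanishes at some $t>1000$.
\end{proof}

Theorems \ref{negative} and \ref{brown} together prove Theorem \ref{counter}.

\section{Applications}

\subsection{Applications to subfactors}
The following bound improves \cite[Corollary 5.10]{p2}, which is the case where every step is top Boolean.

\begin{corollary}
Let $N=C_0\subsetneq\dots\subsetneq C_\ell=M$ be a chain of intermediate subfactors, and let $\omega_i$ be the Ore width of the intermediate lattice of $C_{i-1}\subseteq C_i$. Then $M$ is generated, as a von Neumann algebra over $N$, by
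$$\sum_{i=1}^\ell\big(1+\lfloor\log_2\omega_i\rfloor\big)$$
irreducible $N$-$N$-sub-bimodules.
\end{corollary}
\begin{proof}
By Theorem \ref{main}, $C_i$ is generated over $C_{i-1}$ by $1+\lfloor\log_2\omega_i\rfloor$ irreducible $C_{i-1}$-$C_{i-1}$-bimodules. In each of them, say $Y$, choose an irreducible $N$-$N$-sub-bimodule $X$. If an intermediate subfactor $K$ contains $C_{i-1}$ and $X\subseteq L^2(K)$, then $Y\subseteq L^2(K)$ by irreducibility. The result follows by induction on $i$.
\end{proof}

\subsection{Applications to finite groups}
Let $[H,G]$ be an interval of finite groups. For a representation $V$ of $G$, let $G_{(V^H)}$ be the pointwise stabilizer of the space of $H$-fixed vectors. We use the following dictionary (see \cite{p0,p2}).

For $R\rtimes H\subseteq R\rtimes G$, the minimal projections are the double cosets and the lattice is $[H,G]$. The number $\psi$ is the number $\varphi(H,G)$ of cosets $Hg$ that generate $G$.

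For $R^G\subseteq R^H$, the biprojections are the $e_K=|K|^{-1}\sum_{k\in K}k$, for $K\in[H,G]$, in reverse order. The $2$-box space is $e_H\mathbb{C}Ge_H$, and its trace is $|H|$ times the coefficient of the identity. The minimal central projections $p_V$ correspond to the irreducible complex representations with $V^H\neq0$. We have $\delta^2\tr(p_V)=\dim V\dim V^H$, and $p_V\le e_K$ if and only if $K\subseteq G_{(V^H)}$. Finally,
\begin{equation} \label{grouptheta}
\theta(e_L,e_K)=|K\cap L|/|K|.
\end{equation}

\begin{corollary}
Let $H=H_0<\dots<H_r=G$. Let $\mathcal{K}_j$ be the set of minimal overgroups of $H$ contained in $H_j$ but not in $H_{j-1}$. If $\sum_{K\in\mathcal{K}_j}|K:H|^{-d}<1$ for all $j$, then there are irreducible complex representations $V_1,\dots,V_d$ of $G$ with $\bigcap_iG_{(V_i^H)}=H$. For $H=1$, their direct sum is faithful.
\end{corollary}
\begin{proof}
For $K\in\mathcal{K}_j$ we have $K\cap H_{j-1}=H$. Apply Theorem \ref{product} to $R^G\subseteq R^H$, using \eqref{grouptheta}.
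\end{proof}

The first inequality below confirms the bound proposed for $\varphi(H,G)$ in \cite[p.~58]{bp}. The second is a valid substitute for the bound on $\hat\varphi(H,G)$ refuted by Theorem \ref{negative}.

\begin{corollary}
Let $[H,G]$ be Boolean of rank $n$, with atoms $K_1,\dots,K_n$. Then $\varphi(H,G)\ge2^{n-1}$, and
$$\sum_{V}\dim V\dim V^H\ \ge\ \max\Big(2^{n-1},\ |G:H|\prod_{i=1}^n\Big(1-\frac1{|K_i:H|}\Big)\Big),$$
where $V$ runs over the irreducible complex representations with $G_{(V^H)}=H$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{golden} to both subfactors. For the product, apply Theorem \ref{product} and \eqref{grouptheta} to a maximal chain.
\end{proof}

Our last result shows that the dual Ore's theorem follows from the conclusion of the original one, with no assumption on the lattice.

\begin{corollary}
Suppose that every $K\in[H,G]$ is of the form $\langle H,k\rangle$. Then $G_{(V^H)}=H$ for some irreducible complex representation $V$ of $G$. Both the assumption and the conclusion hold if $G$ is solvable and $[H,G]$ has no diamond.
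\end{corollary}
\begin{proof}
Consider a nontrivial linear combination of the $e_K$. Take $K=\langle H,k\rangle$ maximal among the subgroups with a nonzero coefficient. The element $k$ occurs in no other term, so the combination is nonzero. In particular $\Phi\neq0$ for $R^G\subseteq R^H$, and Proposition \ref{operator}(1) gives $V$. For the last assertion, apply Proposition \ref{classes}(5) and Theorem \ref{main} to each interval $[H,K]$ with $K\neq H$.
\end{proof}

\end{document}
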